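\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Quartic Discs and Hypersurface Wedges]
{Quartic Discs and the Hypersurface\\[8pt] Edge-of-the-Wedge Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
Two classical results produce holomorphic functions on a full neighborhood of
a point in $\C^{n+1}$. Lewy's theorem starts from a CR function on a real
hypersurface with indefinite Levi form. The edge-of-the-wedge theorem starts
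from holomorphic functions on two opposite wedges which agree on the edge.
Eastwood and Graham~\cite{eg} combined the two in a theorem about wedges lying
inside the hypersurface. This article gives a short and elementary proof of
their theorem. The main step is to interpolate a curve in the edge by a
polynomial of degree four.

We recall the setting of~\cite{eg}. Write $J$ for multiplication by~$i$. Let
$M\subset\C^{n+1}$ be a smooth real hypersurface and $E\subset M$ a smooth
submanifold which is {\em maximally real\/}, meaning that
$T_pE\oplus J(T_pE)=\C^{n+1}$ for all $p\in E$. Put
$$H=TM\cap J(TM),\qquad N=J(TE)\cap TM.$$
Then $TM|_E=TE\oplus N$ and $JN=TE\cap H$. Each point of a tubular
neighborhood of $E$ is uniquely of the form $p+\nu$, with $p\in E$ and
$\nu\in J(T_pE)$ small. Given a smooth unit section $\alpha$ of $N$ (the
{\em axis\/}) and a number $\delta>0$ (the {\em aperture\/}), define a
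quadratic form on $J(T_pE)$ by
$$Q_p(\nu)=\delta^2\langle\nu,\alpha(p)\rangle^2
-|\nu-\langle\nu,\alpha(p)\rangle\alpha(p)|^2.$$
A {\em two-sided wedge\/} in $M$ with edge $E$ is a set
$$W=M\cap\{p+\nu: |\nu|<\ell\mbox{ and }Q_p(\nu)>0\},$$
where $\ell>0$ is less than the radius of the tubular neighborhood. The
{\em directions\/} of $W$ at $p$ are the vectors $\sigma\in N_p$ with
$Q_p(\sigma)>0$.

Let $r$ be a smooth local defining function for $M$. Using subscripts for
complex partial derivatives, set
$$L_z(a)=\sum_{j,k} r_{j\bar k}(z)a_j\overline{a_k},\qquad a\in\C^{n+1}.$$
For $p\in M$, the restriction of $L_p$ to $H_p$ is the {\em Levi form\/}. It
is {\em indefinite\/} if it takes both signs, and $\sigma\in H_p$ is
{\em null\/} if $L_p(\sigma)=0$.

The result to be proved is \cite[Theorem~1.1]{eg}.

\begin{theorem}[Eastwood and Graham]\label{main}
Let $W$ be a two-sided wedge with maximally real edge $E$ in a smooth
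hypersurface $M\subset\C^{n+1}$, and let $p_0\in E$. Assume that the Levi form
is indefinite at $p_0$ and that some direction $\sigma$ of $W$ at $p_0$ is
null. Then there is a ball $U\subset\C^{n+1}$ centered at $p_0$ with the
following property. If $f$ is continuous on $W\cup E$ and CR on $W$, then some
holomorphic function on $U$ agrees with $f$ on $(W\cup E)\cap U$.
\end{theorem}

The conclusion can fail if no direction is null
\cite[Example~1.2]{eg}. The idea of our proof is already visible on the
hyperquadric of \cite[Example~1.3]{eg}.

\begin{example}\label{model}
In $\C^3$ take $M=\{\Im z_3=\Im(z_1\overline{z_2})\}$, $E=\R^3$, $p_0=0$, and
$\sigma=(i,0,0)$. Near the origin, the complex line
$\zeta=\xi+i\eta\mapsto(\zeta,0,0)$ lies in $W\cup E$. Given $q\in\C^3$ with
$|q|\leq\e^3$, bend this line so that it passes through~$q$:
$$A(\zeta)=(\zeta,0,0)+(1-\zeta^2/\e^2)^2\,q.$$
On the circle $|\zeta|=\e$ the second term has length at most $4\e\eta^2$. Now
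$W$ contains a ball in $M$ about $(\zeta,0,0)$ of radius comparable to
$|\eta|$, and Lewy extension from this ball reaches a distance comparable to
$\eta^2$. So for small $\e$ the boundary of the disc $A$ is in the polynomial
hull of $W\cup E$. Hence so is its center~$q$.
\end{example}

In general we replace the real axis by a curve in $E$ tangent to $H$, and let
$A$ be the quartic through $q$ which matches this curve to first order at
$\pm\e$. Rolle's theorem supplies the necessary estimate. This is
Lemma~\ref{quartic}, and it is the only new ingredient. The other two are
Lewy's discs \cite{l} and the Baouendi-Treves approximation theorem \cite{bt}
on a wedge. Both are standard, and both are also used in~\cite{eg}; we include
their proofs. Apart from basic analysis, the only result quoted is the Morse
lemma.

The proof in \cite{eg} also starts with Lewy extension away from the edge. It
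then puts $(M,E)$ in a normal form at each point of $E$, slices by a family of
complex planes, and applies a folding screen lemma in each slice. This yields
a wedge in $\C^{n+1}$, to which Rosay's edge-of-the-wedge theorem~\cite{r} is
applied. In \cite{micro} the same authors give a microlocal treatment by the
FBI transform, under the stronger assumption that the null vector is not in
the kernel of the Levi form. Zaitsev and Zampieri~\cite{zz} obtain
Theorem~\ref{main} as a case of a more general result. They solve Bishop's
equation for a family of nonsmooth discs and then for a second family, and
finish with the edge-of-the-wedge theorem of Ajrapetyan and Henkin. Our
argument uses no normal form for $(M,E)$, folding screen, Bishop equation or
wave-front set, and it does not appeal to any edge-of-the-wedge theorem. The
earlier papers also contain results on one-sided extension, which we do not
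address.

Discs whose boundaries cross the edge at two points, and whose centers fill a
neighborhood, appear in Rudin's proof \cite{ru} of the classical theorem.
Rosay~\cite{r} treated curved edges by combining discs with Baouendi-Treves
approximation. Closest to our construction are the affine discs through two
points of $E$ used for one-sided extension in \cite[\S5]{eg}. What we add is
tangency to $M$ at those two points, which keeps the boundary inside the thin
region reached by Lewy extension while leaving the center free.

In what follows, smooth means $C^\infty$, and $M$, $E$, $W$, $p_0$, $\sigma$
are as in Theorem~\ref{main}.

\section{Analytic Discs}\label{discs}

\begin{lemma}\label{quartic}
Let $t$ be a smooth $\R^n$-valued function near $p_0$ in $\C^{n+1}$ which
vanishes on~$E$. For small $\e>0$ and $|q-p_0|\leq\e^3$ there is a polynomial
map $A:\C\to\C^{n+1}$ with $A(0)=q$ such that, for $\zeta=\xi+i\eta$ on the
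circle $|\zeta|=\e$,
\begin{align}
A(\zeta)&=p_0+O(\e),\label{small}\\
t(A(\zeta))&=\eta\,dt_{p_0}(\sigma)+O(\e|\eta|),\label{direction}\\
r(A(\zeta))&=O(\e\eta^2).\label{height}
\end{align}
The implied constants do not depend on $\e$, $q$ or $\zeta$.
\end{lemma}
\begin{proof}
Extend $-J\sigma$ to a smooth section of $JN=TE\cap H$, and let $\gamma$ be
its integral curve with $\gamma(0)=p_0$. Thus $\gamma$ lies in $E$, is
everywhere tangent to $H$, and has $\gamma'(0)=-J\sigma$. A polynomial of
degree at most four is determined by its value at one point and its values and
derivatives at two others, and these five data are arbitrary. Let $A$ be the
one with
$$A(0)=q,\qquad A(\pm\e)=\gamma(\pm\e),\qquad A'(\pm\e)=\gamma'(\pm\e).$$

Let $P$ be the second order Taylor polynomial of $\gamma$ at $0$, and put
$R(\zeta)=(A-P)(\e\zeta)$. The five data $R(0)$, $R(\pm1)$, $R'(\pm1)$ are
$O(\e^3)$, so the coefficients of $R$ are $O(\e^3)$. Therefore
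$(A-P)^{(k)}=O(\e^{3-k})$ on the disc $|\zeta|\leq\e$, and on this disc
\begin{equation}\label{bounds}
A=p_0+O(\e),\qquad A'=-J\sigma+O(\e),\qquad A'',A'''=O(1).
\end{equation}
This includes (\ref{small}). For the other two estimates, note that a point of
the circle lies within $\sqrt2\,|\eta|$ of one of $\pm\e$, because
\begin{equation}\label{chord}
(\e-|\xi|)^2+\eta^2\leq(\e^2-\xi^2)+\eta^2=2\eta^2.
\end{equation}

The function $\psi=t\circ A-\eta\,dt_{p_0}(\sigma)$ vanishes at $\pm\e$. Since
$J\sigma$ is tangent to $E$, we have $dt_{p_0}(J\sigma)=0$, and so
(\ref{bounds}) gives
$$\psi_\xi=dt(A')=O(\e),\qquad
\psi_\eta=dt(JA')-dt_{p_0}(\sigma)=O(\e)$$
on the disc. Together with (\ref{chord}), this proves (\ref{direction}).

Finally let $g=r\circ A$. As $\gamma$ lies in $M$ and is tangent to $H$, each
of $g$, $g_\xi=dr(A')$ and $g_\eta=dr(JA')$ vanishes at both of $\pm\e$. By
Rolle's theorem, $g_{\xi\xi}$ and $g_{\xi\eta}$ each have a zero in $(-\e,\e)$.
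The third derivatives of $g$ are $O(1)$ by (\ref{bounds}), so $g_{\xi\xi}$ and
$g_{\xi\eta}$ are $O(\e)$ throughout the disc. So is $g_{\eta\eta}$, because
$\sigma$ is null:
\begin{equation}\label{laplacian}
g_{\xi\xi}+g_{\eta\eta}=4L_A(A')=4L_{p_0}(\sigma)+O(\e)=O(\e).
\end{equation}
Taylor's formula at the nearer of $\pm\e$ and (\ref{chord}) now give
(\ref{height}).
\end{proof}

The second lemma is Lewy's construction, in a quantitative form similar to
\cite[(4.1)]{eg}.

\begin{lemma}\label{lewy}
There is a constant $C$ such that, for every $z\in\C^{n+1}$ near $p_0$ and
every entire function $h$, some $z'\in M$ satisfies
$$|z'-z|\leq C|r(z)|^{1/2}\quad\mbox{and}\quad|h(z)|\leq|h(z')|.$$
\end{lemma}
\begin{proof}
If $r(z)=0$, take $z'=z$. Indefiniteness is unaffected by changing the sign of
$r$, so it suffices to treat $r(z)<0$. Since $L_{p_0}$ is positive somewhere on
$H_{p_0}$ and $\pa r\neq0$, we can choose $a,b\in\C^{n+1}$, bounded
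independently of $z$ near $p_0$, with
$$\textstyle\sum r_j(z)a_j=0,\qquad L_z(a)=2,\qquad
2\sum r_j(z)b_j+\sum r_{jk}(z)a_ja_k=0.$$
Then $\phi(\lambda)=z+\lambda a+\lambda^2b$ satisfies
$$r(\phi(\lambda))=r(z)+2|\lambda|^2+O(|\lambda|^3),$$
which is positive on the circle $|\lambda|^2=|r(z)|$ if $z$ is close to $p_0$.
The set of $\lambda$ inside this circle with $r(\phi(\lambda))<0$ is open and
contains $0$, and $\phi$ maps its boundary into~$M$. Apply the maximum
principle to $h\circ\phi$ on this set.
\end{proof}

\section{Approximation}\label{approximation}
We first straighten the wedge. The function $Q(p+\nu)=Q_p(\nu)$ vanishes along
$E$ together with its differential. Its Hessian on $N_{p_0}$ is $2Q_{p_0}$,
which has signature $(1,n-1)$ since $\alpha(p_0)\in N_{p_0}$. The Morse lemma
with parameters \cite[Appendix~C.6]{h} says that a smooth function which
vanishes with its differential along a submanifold, and has nondegenerate
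transverse Hessian, is locally $\sum\pm t_j^2$ in coordinates $(s,t)$ for which
the submanifold is $\{t=0\}$. Applied to $Q|_M$, it gives coordinates
$(s,t)\in\R^{n+1}\times\R^n$ on $M$, centered at $p_0$, in which
\begin{equation}\label{straight}
E=\{t=0\},\qquad W=\{t\in\Gamma\},\qquad dt_{p_0}(\sigma)\in\Gamma,
\end{equation}
where $\Gamma=\{t:t_1^2>t_2^2+\cdots+t_n^2\}$. The last assertion holds because
$Q_{p_0}(\sigma)>0$. In these coordinates the argument of Baouendi and
Treves~\cite{bt} goes through as usual; that it works on wedges was observed in
\cite{r} and~\cite{eg}.

\begin{lemma}\label{BT}
There is a neighborhood $V$ of $p_0$ in $M$ such that, if $f$ is continuous on
$W\cup E$ and CR on $W$, then some sequence of entire functions converges to
$f$ uniformly on compact subsets of $(W\cup E)\cap V$.
\end{lemma}
\begin{proof}
Let $m=n+1$, let $Z(s,t)\in\C^m$ be the point of $M$ with coordinates $(s,t)$,
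and write $D=\det Z_s$ and $[z]^2=\sum z_j^2$. Since $E$ is maximally real, a
complex linear change of variables arranges that $Z_s(0,0)=I$. Choose $\rho>0$
so that (\ref{straight}) holds and $\|Z_s-I\|\leq1/4$ on a neighborhood of
$\{|s|,|t|\leq3\rho\}$. There $Z(s',t)-Z(s,t)$ differs from the real vector
$s'-s$ by at most $|s'-s|/4$, whence
\begin{equation}\label{near}
\Re\,[Z(s',t)-Z(s,t)]^2\geq|s'-s|^2/2.
\end{equation}
By continuity there is $\kappa\in(0,\rho)$ such that
\begin{equation}\label{far}
\Re\,[Z(s',t')-Z(s,t)]^2\geq\rho^2/4
\end{equation}
whenever $|s'|\leq\rho$, $2\rho\leq|s|\leq3\rho$ and $|t|,|t'|\leq\kappa$. Let
$V=\{|s|<\rho,\,|t|<\kappa\}$. Take a smooth function $\chi(s)$, supported in
$|s|<3\rho$ and equal to $1$ for $|s|\leq2\rho$. For $t\in\Gamma\cup\{0\}$ with
$|t|<\kappa$, set
$$F_k(z,t)=(k/\pi)^{m/2}\int_{\R^m}
e^{-k[z-Z(s,t)]^2}\chi(s)f(Z(s,t))D(s,t)\,ds.$$
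We show that the entire functions $F_k(\cdot,0)$ have the required property.
Let $z=Z(s',t')$ range over a compact subset of $(W\cup E)\cap V$. The points
$Z(s,\lambda t')$ with $|s|\leq3\rho$ and $0\leq\lambda\leq1$ then range over a
compact subset of $W\cup E$, on which $f$ is bounded and uniformly continuous.

In $F_k(z,t')$ substitute $s=s'+x/\sqrt k$. By (\ref{near}) the new integrand
is $O(e^{-|x|^2/2})$, and it converges uniformly in $z$ and locally uniformly
in~$x$. Hence, uniformly in $z$,
$$F_k(z,t')\longrightarrow
f(z)\,\pi^{-m/2}\det B\int_{\R^m}e^{-[Bx]^2}dx=f(z),
\qquad B=Z_s(s',t').$$
The last equality is clear for real $B$ near $I$, and follows for complex $B$
with $\|B-I\|<1/2$ by analytic continuation.

It remains to compare $F_k(z,t')$ with $F_k(z,0)$. The function
$u=e^{-k[z-Z]^2}f$ is CR on $W$, that is,
$d(u\,dZ_1\wedge\cdots\wedge dZ_m)=0$ in the sense of distributions. The
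$dt_j\wedge ds$ component of this equation is
$\pa_{t_j}(uD)=\operatorname{div}_s(uD\,Z_s^{-1}Z_{t_j})$. Therefore, for
$t\in\Gamma$,
$$\pa_{t_j}F_k(z,t)=-(k/\pi)^{m/2}\int_{\R^m}
uD\,\nabla\chi\cdot Z_s^{-1}Z_{t_j}\,ds.$$
The right side is continuous in $t$, so these are classical derivatives. By
(\ref{far}) they are $O(k^{m/2}e^{-k\rho^2/4})$ at $t=\lambda t'$ for
$0<\lambda\leq1$. Since $F_k(z,\lambda t')$ is continuous at $\lambda=0$, it
follows that $F_k(z,t')-F_k(z,0)\to0$ uniformly in~$z$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Extend the coordinate $t$ of (\ref{straight}) smoothly to a neighborhood of
$p_0$ in $\C^{n+1}$. Let $\Sigma\subset\Gamma$ be a closed ball centered at
$dt_{p_0}(\sigma)$. The real multiples of points of $\Sigma$ form a closed cone
$\R\Sigma\subset\Gamma\cup\{0\}$. With $V$ as in Lemma~\ref{BT}, choose a
compact neighborhood $V'\subset V$ of $p_0$ in $M$. Then
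$$K=\{z\in V':t(z)\in\R\Sigma\}$$
is a compact subset of $(W\cup E)\cap V$. We claim that, if $\e$ is small
enough, then for every entire function $h$,
\begin{equation}\label{hull}
|h(q)|\leq\max_K|h|\qquad\mbox{for all }q\in U=\{|q-p_0|<\e^3\}.
\end{equation}

Let $A$ be the disc of Lemma~\ref{quartic} with center~$q$. By the maximum
principle, $|h(q)|\leq|h(A(\zeta))|$ for some $\zeta=\xi+i\eta$ with
$|\zeta|=\e$. Lemma~\ref{lewy} and (\ref{height}) give $z'\in M$ with
$$|h(A(\zeta))|\leq|h(z')|\quad\mbox{and}\quad
z'=A(\zeta)+O(\sqrt\e\,|\eta|).$$
By (\ref{small}) and (\ref{direction}),
$$z'=p_0+O(\e)\quad\mbox{and}\quad
t(z')=\eta\,dt_{p_0}(\sigma)+O(\sqrt\e\,|\eta|),$$
with constants independent of $\e$, $q$ and~$h$. So for small $\e$ we have
$z'\in V'$ and $t(z')\in\eta\Sigma$. Thus $z'\in K$, which proves (\ref{hull}).

Fix such an $\e$, small enough also that $M\cap U\subset V$. It does not depend
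on~$f$. Given $f$, let $f_k$ be the entire functions of Lemma~\ref{BT}. They
converge uniformly on $K$, so by (\ref{hull}) applied to $f_k-f_l$ they
converge uniformly on~$U$. The limit is holomorphic on $U$ and equals $f$ at
every point of $(W\cup E)\cap U$. This proves Theorem~\ref{main}.

\begin{remark}
Each hypothesis on the Levi form is used once. Indefiniteness enters in
Lemma~\ref{lewy}, and the nullity of $\sigma$ in (\ref{laplacian}). For a
direction which is not null, (\ref{height}) would be only $O(\eta^2)$. The
point $z'$ could then be as far from $A(\zeta)$ as $A(\zeta)$ is from the edge,
and so could fall outside the wedge.
\end{remark}

\end{document}
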